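\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title{Longest increasing path in a subcritical strip: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the largest number of points of a unit-intensity Poisson process on an
increasing path from $(0,0)$ to $(n,n)$ that is confined to a strip of width
$n^\gamma$ about the diagonal, where $0<\gamma<\frac23$. Dey, Joseph and Peled
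showed that this number has mean $2n-n^{1-\gamma+o(1)}$ and variance
$n^{1-\gamma/2+o(1)}$, and is asymptotically normal. We give a short proof, which
also replaces the factors $n^{o(1)}$ by constants. Its only input is the
Baik--Deift--Johansson theorem. The main step is a crossing inequality, which bounds
the cost of pinning the path to the diagonal in terms of longest paths between fixed
points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ulam's problem asks for the length of the longest increasing subsequence of a uniform
random permutation. In the form given to it by Hammersley~\cite{hamm}, one takes a
Poisson process of unit intensity in the plane and studies $L_n$, the largest number
of its points on a curve from $(0,0)$ to $(n,n)$ along which neither coordinate
decreases. The work of Logan and Shepp~\cite{ls} and Vershik and Kerov~\cite{vk} gives
$L_n/n\to2$. Baik, Deift and Johansson~\cite{bdj} identified the limit of
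$n^{-1/3}(L_n-2n)$ as the Tracy--Widom law, and Johansson~\cite{joha} deduced that the
optimal curves stray a distance $n^{2/3+o(1)}$ from the diagonal.

Dey, Joseph and Peled~\cite{djp} asked what happens when the curve is given less room
than this. Write $L_n^{(\gamma)}$ for the maximum over those curves that stay in
$\{|y-x|\le n^\gamma\}$. Their main result is the following.

\begin{theorem}[Dey, Joseph and Peled]\label{thm:strip}
For every $0<\gamma<\frac23$, as $n\to\infty$,
\[
\E L_n^{(\gamma)}=2n-n^{1-\gamma+o(1)},\qquad
\var L_n^{(\gamma)}=n^{1-\frac\gamma2+o(1)},\qquad
\frac{L_n^{(\gamma)}-\E L_n^{(\gamma)}}{\sqrt{\var L_n^{(\gamma)}}}\Rightarrow N(0,1).
\]
\end{theorem}

This note gives a short proof of Theorem~\ref{thm:strip}, in the sharper form stated
in Section~\ref{sec:results}.

The idea is as follows. In a strip of width $w$, a block of length $w^{3/2}$ has
fluctuations of order $w^{1/2}$. We show that forcing the optimal path through a given
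point $z$ of the diagonal also costs only $O(w^{1/2})$. Suppose the path passes above
$z$. Lay across it a V-shaped path, which descends from a point $u$ of the upper
boundary to $z$ and returns to the upper boundary at a point $v$. The pointwise
minimum of the two paths stays in the strip and visits $z$, while their maximum joins
$u$ to $v$. The cost is therefore at most the amount by which the V falls short of the
best path from $u$ to $v$, and this quantity involves only the three fixed points
$u,z,v$. All the assertions of the theorem then follow from elementary facts about
sums of independent variables.

In~\cite{djp} the corresponding errors are controlled uniformly over all endpoints on
the two sides of a block. That takes moderate deviation estimates, a discretization,
and a multiscale construction of paths near the boundary. The lower bound on the
variance there rests on regeneration points, which are produced with the BK
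inequality. None of these steps is needed here. We do keep from~\cite{djp} the block
scale, the repeated halving used to bound moments, the approximation by independent
blocks, and the device of building an unusually long path from many short ones. Block
decompositions were used earlier by Chatterjee and Dey~\cite{cd} for first passage
percolation in thin cylinders.

The closest other work is that of Basu and Ganguly~\cite{bg}; see also~\cite{bgz}. For
exponential last passage percolation in an $r\times\theta r^{2/3}$ rectangle with
$\theta$ small, they find the variance up to constants. They resample blocks in a Doob
martingale and reroute the path using the uniform estimates of Basu, Sidoravicius and
Sly~\cite{bss}. Our variance lower bound likewise adds up the effects of favourable
blocks, an idea that goes back at least to Newman and Piza~\cite{np}. Our two
preparatory estimates, Lemmas~\ref{lem:tf} and~\ref{lem:block}, are weak forms of
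known bounds; see \cite[Theorem~11.1]{bss} and, for lattice models,
\cite[Proposition~3.7]{bghh}. We prove both, the second by the subdivision argument
familiar from that literature. Exchanging pieces of crossing paths is a standard tool,
but we have not seen it used as in Lemma~\ref{lem:tf} or Proposition~\ref{prop:pin}.

\subsection{Notation and Main Results}\label{sec:results}

From now on points are written in the coordinates $t=(x+y)/2$, $s=(y-x)/2$. An
increasing curve is then the graph of a $1$-Lipschitz function $f$ on an interval
$[t_1,t_2]$, which we call a \emph{path}. Its \emph{length} $\ell(f)$ is the number of
Poisson points $(t,f(t))$ with $t_1<t\le t_2$. Let $L(u,v)$ be the maximal length of a
path from $u$ to $v$, so that $L_t=L((0,0),(t,0))$.

Given a half-width $w$, let $X[t_1,t_2]$ be the maximal length of a path $f$ from
$(t_1,0)$ to $(t_2,0)$ with $|f|\le w$, and put $X_t=X[0,t]$. Thus $L_n^{(\gamma)}=X_n$
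almost surely when $w=n^\gamma/2$. The law of $X[t_1,t_2]$ depends only on $w$ and
$t_2-t_1$, non-overlapping intervals give independent variables, and concatenation
gives $X[t_1,t_3]\ge X[t_1,t_2]+X[t_2,t_3]$. We set
\[
b=w^{3/2},\qquad N=n/b,
\qquad\text{so that}\qquad Nw^{1/2}=\frac nw,\qquad Nw=\frac n{w^{1/2}}.
\]
We write $\overline Z=Z-\E Z$ and $\|Z\|_p=(\E|Z|^p)^{1/p}$. The letters $c,C$ stand
for positive absolute constants, not necessarily the same at each appearance.
Throughout, $w\ge w_0$, where $w_0>1$ is a sufficiently large absolute constant, and
$N_0$ is another such constant.

\begin{theorem}\label{thm:exp}
If $N\ge N_0$, then $2n-Cn/w\le \E X_n\le 2n-cn/w$.
\end{theorem}

\begin{theorem}\label{thm:var}
If $N\ge N_0$, then $\var X_n\ge cn/w^{1/2}$.
\end{theorem}

\begin{theorem}\label{thm:mom}
If $N\ge 1$, then $\|\overline X_n\|_4\le Cn^{1/2}/w^{1/4}$.
\end{theorem}

\begin{theorem}\label{thm:clt}
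If $n$ and $w\ge w_0$ vary so that $N\to\infty$, then
$\overline X_n/\sqrt{\var X_n}\Rightarrow N(0,1)$.
\end{theorem}

Section~\ref{sec:prelim} states the input from~\cite{bdj} and bounds transversal
fluctuations. Section~\ref{sec:block} treats a single block, and
Section~\ref{sec:cross} proves the crossing inequality. The theorems are deduced in
Sections~\ref{sec:exp}--\ref{sec:clt}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotic Behavior}

We use Theorems 1.1 and 1.2 of~\cite{bdj}, in the Poisson form recorded in Section~1
of that paper.

\begin{lemma}[Baik, Deift and Johansson]\label{lem:bdj}
As $t\to\infty$, the variable $t^{-1/3}(L_t-2t)$ converges in distribution, and with
all moments, to a GUE Tracy--Widom variable $\chi$.
\end{lemma}

The density of $\chi$ is positive everywhere, and its mean is negative.\footnote{The
mean is $-1.77\ldots$. Its sign can be seen without numerics. The variable
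$t^{-1/3}\{L_{2t}-L_t-L((t,0),(2t,0))\}$ is nonnegative and bounded in $L^4$, and its
mean tends to $(2^{1/3}-2)\E\chi$. If $\E\chi\ge0$, it therefore tends to $0$ in $L^2$,
which forces the false identity $2^{2/3}\var\chi=2\var\chi$.} Hence there are
$t_0,p>0$ such that
\begin{equation}\label{eq:tw}
\E L_t\le 2t-ct^{1/3}\quad\text{and}\quad
\pr\big(L_t\ge 2t+t^{1/3}\big)\ge 2p\qquad\text{for } t\ge t_0 .
\end{equation}
Since $L_r$ is monotone in $r$, the convergence of the tenth moment gives
\begin{equation}\label{eq:ten}
\|L_r-2r\|_{10}\le Ct^{1/3}\qquad\text{whenever } 0\le r\le t \text{ and } t\ge1 .
\end{equation}

For $|\theta|<1$, the linear map
\begin{equation}\label{eq:boost}
(t,s)\mapsto \frac{(t-\theta s,\ s-\theta t)}{\sqrt{1-\theta^2}}
\end{equation}
multiplies $x$ and $y$ by reciprocal positive numbers. It therefore takes paths to
paths and preserves the law of the Poisson process. The choice $\theta=s/t$ shows that
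\begin{equation}\label{eq:slant}
L\big(u,u+(t,s)\big)\overset{d}{=}L_{\sqrt{t^2-s^2}}\qquad\text{for } |s|<t .
\end{equation}
The reflections $s\mapsto-s$ and $t\mapsto-t$ are also symmetries of the model.

\subsection{Transversal Fluctuations}

\begin{lemma}\label{lem:tf}
For $t,h>0$, let $q(t,h)$ be the probability that some longest path from $(0,0)$ to
$(t,0)$ takes a value greater than $h$. Then $q(t,h)\le C(t^{2/3}/h)^{20}$. In
particular,
\begin{equation}\label{eq:exit}
\pr(X_t\ne L_t)\le C(t/b)^{10}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=t^{2/3}/h$. Note that $q(t,h)=0$ if $h\ge t$. We claim that
\begin{equation}\label{eq:rec}
q(t,h)\le C\rho^{20}+8\,q(t/8,h/2).
\end{equation}
We may assume $t^{2/3}<h<t$, and then $t>1$. Let $z_i=(it/8,h/2)$ for $0\le i\le 8$,
and let $g$ be a concatenation of longest paths from $z_{i-1}$ to $z_i$, for
$1\le i\le8$. Outside an event of probability at most $8q(t/8,h/2)$ we have $g\le h$.
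Suppose this holds, and that a longest path $f$ from $(0,0)$ to $(t,0)$ exceeds $h$
somewhere. Since $f(0)<g(0)$, the two paths meet. Exchanging their portions after a
meeting point gives
\[
L_t+\sum_{i=1}^8L(z_{i-1},z_i)\ \le\ L\big((0,0),z_8\big)+L\big(z_0,(t,0)\big).
\]
By \eqref{eq:ten} and \eqref{eq:slant}, in the norm $\|\cdot\|_{10}$ the left side is
within $Ct^{1/3}$ of $4t$, and the right side is within $Ct^{1/3}$ of
$4\sqrt{t^2-h^2/4}\le 4t-h^2/(2t)$. By Markov's inequality, the displayed event has
probability at most $C(t^{4/3}/h^2)^{10}=C\rho^{20}$. This proves \eqref{eq:rec}.

Replacing $(t,h)$ by $(t/8,h/2)$ halves $\rho$ and divides $t/h$ by $4$. The iteration
of \eqref{eq:rec} therefore terminates, and yields
$q(t,h)\le C\rho^{20}\sum_{j\ge0}8^j2^{-20j}\le C\rho^{20}$. Finally, by symmetry
$\pr(X_t\ne L_t)\le 2q(t,w)\le C(t/b)^{40/3}$. This gives \eqref{eq:exit} for $t\le b$,
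and for $t>b$ there is nothing to prove.
\end{proof}

\section{Bounds in Blocks}\label{sec:block}

\begin{lemma}\label{lem:block}
If $0<t\le 2b$, then $\|X_t-2t\|_4\le Cw^{1/2}$.
\end{lemma}

\begin{proof}
As $X_t\le L_t$ and $b^{1/3}=w^{1/2}$, the positive part of $X_t-2t$ is controlled by
\eqref{eq:ten}. For an integer $k\ge1$, we get from \eqref{eq:exit}, \eqref{eq:ten} and
Markov's inequality that
\[
\pr\big(X_{t/k}<2t/k-kw^{1/2}\big)
\le \pr(X_{t/k}\ne L_{t/k})+\pr\big(L_{t/k}<2t/k-kw^{1/2}\big)\le Ck^{-10}.
\]
Cut $[0,t]$ into $k$ equal parts. Superadditivity and a union bound give
$\pr(X_t<2t-k^2w^{1/2})\le Ck^{-9}$. Hence $\pr(2t-X_t>\lambda w^{1/2})\le
C\lambda^{-9/2}$ for all $\lambda\ge1$, which controls the negative part.
\end{proof}

\section{Crossing of Paths}\label{sec:cross}

If $f$ and $g$ are paths on the same interval, so are their pointwise minimum
$f\wedge g$ and maximum $f\vee g$. At each $t$ these take the values $f(t)$ and $g(t)$
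in some order, so
\begin{equation}\label{eq:lattice}
\ell(f\wedge g)+\ell(f\vee g)=\ell(f)+\ell(g).
\end{equation}
This identity gives our main estimate.

\begin{proposition}\label{prop:pin}
Let $t_1+b\le m\le t_2-b$ and $D=X[t_1,t_2]-X[t_1,m]-X[m,t_2]$. Then $D\ge0$ and
$\|D\|_4\le Cw^{1/2}$.
\end{proposition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray] (-6,1.2)--(6,1.2) node[right,black]{$s=w$};
\draw[gray] (-6,-1.2)--(6,-1.2) node[right,black]{$s=-w$};
\draw[gray,dotted] (-6,0)--(6,0);
\draw[line width=5pt,gray!35] (-6,0)--(-4,0.6)--(-2,0.6)--(0,0)--(2,0.6)--(4,0.3)--(6,0);
\draw[thick] (-6,0)--(-4,0.6)--(-2,0.6)--(0,0.9)--(2,0.6)--(4,0.3)--(6,0);
\draw[thick,dashed] (-4,1.2)--(-3.2,1.4)--(-2,0.6)--(0,0)--(2,0.6)--(3,0.8)--(4,1.2);
\fill (-4,1.2) circle (2pt) node[above]{$u$};
\fill (0,0) circle (2pt) node[below]{$z$};
\fill (4,1.2) circle (2pt) node[above]{$v$};
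\end{tikzpicture}
\caption{The paths $f$ (solid), $g$ (dashed) and $\tilde f$ (shaded).}
\label{fig:pin}
\end{figure}

\begin{proof}
Superadditivity gives $D\ge0$. Put $u=(m-b,w)$, $z=(m,0)$ and $v=(m+b,w)$. Among paths
that never go below $-w$, let $Y_1$ be the maximal length from $u$ to $z$, and $Y_2$
the maximal length from $z$ to $v$. Let $g$ be a concatenation of two paths attaining
these maxima; see Figure~\ref{fig:pin}.

Let $f$ attain $X[t_1,t_2]$, and suppose first that $f(m)\ge0$. Define $\tilde f$ to be
$f\wedge g$ on $[m-b,m+b]$ and $f$ elsewhere. Since $f\le w=g$ at $m\pm b$, this is a
path. It takes values in $[-w,w]$ and passes through $z$, so
$\ell(\tilde f)\le X[t_1,m]+X[m,t_2]$. On $[m-b,m+b]$ the path $f\vee g$ joins $u$ to
$v$, so its length is at most $L(u,v)$. By \eqref{eq:lattice},
\begin{equation}\label{eq:key}
D\ \le\ \ell(f)-\ell(\tilde f)\ =\ \ell(f\vee g)-\ell(g)\ \le\ L(u,v)-Y_1-Y_2\ =:\ D^+ .
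\end{equation}
If $f(m)<0$, the mirror image of this argument gives $D\le D^-$, where $D^-$ has the
same law as $D^+$. Both are nonnegative, so $\|D\|_4\le2\|D^+\|_4$.

To estimate $Y_2$, take $z$ as the origin and apply \eqref{eq:boost} with
$\theta=w/b$. This sends $v$ to $(b',0)$, where $b'=\sqrt{b^2-w^2}\ge b-w^{1/2}$. A path
from $z$ to $v$ whose image lies in $\{|s|\le w\}$ satisfies
$s\ge\theta t-w\sqrt{1-\theta^2}\ge-w$. So $Y_2$ stochastically dominates $X_{b'}$, and
by the reflection $t\mapsto -t$ so does $Y_1$. Lemma~\ref{lem:block} now gives
$\|(2b-Y_i)_+\|_4\le Cw^{1/2}$ for $i=1,2$. Also $\|L(u,v)-4b\|_4\le Cw^{1/2}$ by
\eqref{eq:ten}. Since
\[
0\le D^+\le|L(u,v)-4b|+(2b-Y_1)_++(2b-Y_2)_+,
\]
the proposition follows.
\end{proof}

\section{Proofs of Theorem~\ref{thm:exp} and Theorem~\ref{thm:mom}}\label{sec:exp}

For i.i.d.\ variables $Z_1,\dots,Z_k$, expanding the fourth power shows that
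\begin{equation}\label{eq:four}
\|\overline Z_1+\dots+\overline Z_k\|_4\le 3^{1/4}k^{1/2}\|\overline Z_1\|_4 .
\end{equation}
Let
\[
S_j=\sum_{i=1}^{2^j}X\big[(i-1)2^{-j}n,\ i2^{-j}n\big],
\]
so that $S_0=X_n$. If $j\ge1$ and $2^j\le N$, then $S_{j-1}-S_j$ is a sum of $2^{j-1}$
i.i.d.\ variables, each of the form $D$ in Proposition~\ref{prop:pin}. Apply
\eqref{eq:four} at each level and sum the resulting geometric series. For $j\ge0$ with
$2^j\le N$, this gives
\begin{equation}\label{eq:dyadic}
0\le \E X_n-\E S_j\le C2^jw^{1/2},\qquad
\|\overline X_n-\overline S_j\|_4\le C(2^jw)^{1/2}.
\end{equation}

First choose $j$ with $b\le 2^{-j}n<2b$. By Lemma~\ref{lem:block} and \eqref{eq:four},
\[
\E S_j\ge 2n-CNw^{1/2},\qquad \|\overline S_j\|_4\le C(Nw)^{1/2}.
\]
Together with \eqref{eq:dyadic}, this proves Theorem~\ref{thm:mom} and the lower bound
in Theorem~\ref{thm:exp}.

Next let $1\le K\le N$, and choose $j$ with $Kb\le 2^{-j}n<2Kb$. Since $X_t\le L_t$ and
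$b\ge t_0$, it follows from \eqref{eq:tw} and \eqref{eq:dyadic} that
\[
\E X_n\le 2n-\big(cK^{1/3}-C\big)2^jw^{1/2}.
\]
Fix $K$ so that the bracket is at least $1$, and take $N_0\ge K$. As $2^j>N/(2K)$, we
obtain the upper bound in Theorem~\ref{thm:exp}. \qed

\section{Proof of Theorem~\ref{thm:var}}\label{sec:var}

Let $a=\eps b$, where the absolute constant $\eps>0$ is so small that
\eqref{eq:exit} gives $\pr(X_a\ne L_a)\le p$. Taking $w_0$ large ensures $a\ge t_0$, and
then \eqref{eq:tw} gives
\[
\pr\big(X_a\ge 2a+a^{1/3}\big)\ge p .
\]
Let $K\ge1/\eps$ be an integer, to be fixed shortly. For an interval
$I=[r,r']\subset[b,n-b]$ of length $Ka$, define
\[
A_I=\big\{X[r,r']\ge 2Ka+Ka^{1/3}\big\}.
\]
Cutting $I$ into $K$ equal parts shows that $\pr(A_I)\ge p^K$. The event $A_I$ is
independent of $X[0,r]$ and $X[r',n]$, so by superadditivity
\[
\E[X_n\mid A_I]\ge \E X[0,r]+\E X[r',n]+2Ka+Ka^{1/3}.
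\]
On the other hand, $\E X[r,r']\le 2Ka$ by \eqref{eq:tw}. Applying
Proposition~\ref{prop:pin} to $[0,n]$ at $r$, and then to $[r,n]$ at $r'$, we get
\[
\E X_n\le \E X[0,r]+\E X[r',n]+2Ka+C_1w^{1/2},
\]
where $C_1$ does not depend on $K$. Since $a^{1/3}=\eps^{1/3}w^{1/2}$, we can fix $K$ so
that $Ka^{1/3}\ge(C_1+1)w^{1/2}$. Then
\[
\cov(X_n,\ind_{A_I})=\pr(A_I)\big(\E[X_n\mid A_I]-\E X_n\big)\ge p^Kw^{1/2}.
\]

If $N_0$ is large, $[b,n-b]$ contains $M\ge cN$ non-overlapping intervals $I$ of length
$Ka$. Let $T$ be the sum of the corresponding indicators $\ind_{A_I}$. These are
independent, so $\var T\le M$. By the Cauchy--Schwarz inequality,
\[
\var X_n\ge\frac{\cov(X_n,T)^2}{\var T}\ge p^{2K}Mw\ge cNw ,
\]
which is the required bound. \qed

\section{Proofs of Theorem~\ref{thm:clt} and Theorem~\ref{thm:strip}}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Choose $k=2^j$ with $k\to\infty$ and $k=o(N)$. By \eqref{eq:dyadic} and
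Theorem~\ref{thm:var},
\[
\frac{\|\overline X_n-\overline S_j\|_2}{\sqrt{\var X_n}}\le C\sqrt{k/N}\to0 .
\]
In particular $\var S_j/\var X_n\to1$, and it suffices to prove the central limit
theorem for $S_j$. This is a sum of $k$ independent copies of $X_{n/k}$. By
Theorem~\ref{thm:mom}, applied with $n/k$ in place of $n$,
\[
\frac{k\,\|\overline X_{n/k}\|_4^4}{(\var S_j)^2}\le
\frac{Ck\,(Nw/k)^2}{(Nw)^2}=\frac Ck\to0 .
\]
So Lyapunov's condition holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Take $w=n^\gamma/2$. Because $0<\gamma<\frac23$, both $w$ and
$N=2^{3/2}n^{1-3\gamma/2}$ tend to infinity. Theorems~\ref{thm:exp}--\ref{thm:mom} give,
for all large $n$,
\[
cn^{1-\gamma}\le 2n-\E L_n^{(\gamma)}\le Cn^{1-\gamma},\qquad
cn^{1-\frac\gamma2}\le\var L_n^{(\gamma)}\le Cn^{1-\frac\gamma2},
\]
and Theorem~\ref{thm:clt} gives the Gaussian limit.
\end{proof}

\begin{remark}
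Paths with free endpoints in a rectangle are also studied in~\cite{djp}, and the same
crossing handles them. Let $n\ge2b$, and let $f$ have the largest length $F$ among all
paths $[0,n]\to[-w,w]$, with $f$ chosen as a function of the points in
$\{0<t\le n\}$. Suppose $f(0)\ge0$. Let $g$ be a longest path from $(0,0)$ to $v=(b,w)$
that never goes below $-w$. Replacing $f$ by $f\wedge g$ on $[0,b]$ moves its starting
point to the origin. With $u=(-b,0)$, the loss is
\[
\ell(f\vee g)-\ell(g)\le L(u,v)-L\big(u,(0,f(0))\big)-\ell(g).
\]
Now $f(0)$ is independent of the points in $\{t\le0\}$, and $\ell(g)$ has the law of
$Y_2$. So \eqref{eq:ten}, \eqref{eq:slant} and the estimate for $Y_2$ bound the $L^4$
norm of the positive part of the loss by $Cw^{1/2}$. The case $f(0)<0$ and the other
endpoint are symmetric. Hence $\|F-X_n\|_4\le Cw^{1/2}$, and
Theorems~\ref{thm:exp}--\ref{thm:clt} hold for $F$ whenever $N\ge N_0$, after enlarging
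$N_0$.
\end{remark}

\section{Open problems}\label{sec:open}

The argument above does not settle the following questions, which were raised
in~\cite{djp}.
\begin{enumerate}
\item Do $(w/n)(2n-\E X_n)$ and $(w^{1/2}/n)\var X_n$ converge when $w\to\infty$ and
$N\to\infty$, and to which constants?
\item What is the limit law of $X_n$ at the critical width, that is, when $w\to\infty$
with $N$ fixed?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bdj} J.~Baik, P.~Deift and K.~Johansson,
On the distribution of the length of the longest increasing subsequence of random
permutations, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 1119--1178.

\bibitem{bg} R.~Basu and S.~Ganguly,
Time correlation exponents in last passage percolation, arXiv:1807.09260.

\bibitem{bghh} R.~Basu, S.~Ganguly, A.~Hammond and M.~Hegde,
Interlacing and scaling exponents for the geodesic watermelon in last passage
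percolation, arXiv:2006.11448.

\bibitem{bgz} R.~Basu, S.~Ganguly and L.~Zhang,
Temporal correlation in last passage percolation with flat initial condition via
Brownian comparison, arXiv:1912.04891.

\bibitem{bss} R.~Basu, V.~Sidoravicius and A.~Sly,
Last passage percolation with a defect line and the solution of the slow bond problem,
arXiv:1408.3464.

\bibitem{cd} S.~Chatterjee and P.~S.~Dey,
Central limit theorem for first-passage percolation time across thin cylinders,
\emph{Probab. Theory Related Fields} \textbf{156} (2013), 613--663.

\bibitem{djp} P.~S.~Dey, M.~Joseph and R.~Peled,
Longest increasing path within the critical strip, \emph{Israel J. Math.},
doi:10.1007/s11856-023-2603-8; arXiv:1808.08407.

\bibitem{hamm} J.~M.~Hammersley,
A few seedlings of research, \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.},
Vol.~I (1972), 345--394.

\bibitem{joha} K.~Johansson,
Transversal fluctuations for increasing subsequences on the plane,
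\emph{Probab. Theory Related Fields} \textbf{116} (2000), 445--456.

\bibitem{ls} B.~F.~Logan and L.~A.~Shepp,
A variational problem for random Young tableaux,
\emph{Adv. Math.} \textbf{26} (1977), 206--222.

\bibitem{np} C.~M.~Newman and M.~S.~T.~Piza,
Divergence of shape fluctuations in two dimensions,
\emph{Ann. Probab.} \textbf{23} (1995), 977--1005.

\bibitem{vk} A.~M.~Vershik and S.~V.~Kerov,
Asymptotics of the Plancherel measure of the symmetric group and the limiting form of
Young tableaux, \emph{Dokl. Akad. Nauk SSSR} \textbf{233} (1977), 1024--1027.

\end{thebibliography}

\end{document}
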